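\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Fs}{{\mathcal F}}
\newcommand{\Ns}{{\mathcal N}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Real zeros of random Dirichlet series]{Asymptotic number of real zeros of random Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The random Dirichlet series $\sum\pm n^{-s}$ has infinitely many real zeros, which accumulate at $1/2$. The almost sure order of growth of their number has been open, even when the signs are replaced by Gaussian variables. We determine it for all centred i.i.d.\ coefficients of finite variance. The number of real zeros to the right of $1/2+\ep$ is almost surely asymptotic to $\frac1{2\pi}\log(1/\ep)$, and its fluctuations are Gaussian. If the sum is restricted to the primes, the order is $\sqrt{\log(1/\ep)}$, the strong law fails, and the limit law is half-normal. Both cases belong to a classification of general Dirichlet series by the density of their frequencies.
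\end{abstract}
\maketitle

\section{Introduction}
Counting the real zeros of a random function is one of the oldest problems of probability theory. Kac \cite{Kac} showed that a polynomial of degree $n$ with independent standard Gaussian coefficients has on average about $\frac2\pi\log n$ real zeros. The same law was established for random signs by Erd\H{o}s and Offord \cite{EO}, and for general coefficients by Ibragimov and Maslova \cite{IM}. For polynomials there are also central limit theorems (\cite{Ma}, \cite{NV}) and a strong law \cite{Do}. The mean number of real zeros of random Taylor series was found in \cite{FK}.

Less is known about Dirichlet series. Consider $\sum X_nn^{-s}$, where the $X_n$ are i.i.d., centred and of variance one, and write $N(\ep)$ for the number of its real zeros to the right of $1/2+\ep$. For Gaussian coefficients, Edelman and Kostlan \cite{EK} expressed the mean of $N(\ep)$ through the Riemann zeta function. For random signs, Aymone \cite{Ay} proved that $N(\ep)\to\infty$ almost surely. Buraczewski, Dong, Iksanov and Marynych \cite{BDIM} identified the local limit of the series near $1/2$, and that of its zeros on a single scale, under a finite variance assumption. A strong approximation of the values of the series was recently given by Zhang \cite{Zh}.

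The closest work to ours is that of Aymone, Fr\'ometa and Misturini \cite{AFM}, which treats Gaussian coefficients. They show that $E[N(\ep)]\sim\frac1{2\pi}\log(1/\ep)$ and that, almost surely, for every $\eta>0$ and all small $\ep$,
\begin{equation}\label{known}
 \left(\log\tfrac1\ep\right)^{\frac12-\eta}\leq N(\ep)\leq C\log\tfrac1\ep\,\log\log\tfrac1\ep .
\end{equation}
They leave open whether the lower bound can be raised to the order $\log(1/\ep)$. They also compute the mean for series whose frequencies have counting function $x(\log x)^\alpha$, and find that it has order $\sqrt{\log(1/\ep)}$ when $\alpha=-1$, the case of the primes.

Here we determine the behaviour of $N(\ep)$ for this whole family, assuming nothing on the coefficients beyond a finite variance. For $\alpha>-1$ we prove a strong law with a universal constant (Theorem \ref{slln}). This closes the gap in \eqref{known} and extends the asymptotics of the mean to random signs. We then obtain the asymptotics of the variance and a central limit theorem (Theorem \ref{clt}). For $\alpha=-1$ the mean does not describe a typical series: after normalization, $N(\ep)$ converges in law to a half-normal variable, and almost surely it oscillates between $0$ and $\infty$ (Theorem \ref{crit}). To our knowledge, the almost sure and distributional statements are new in the Gaussian case as well.

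The main estimate is that the series and its derivative have a joint density which is bounded uniformly over all scales, even when the coefficients are discrete. To prove it, we keep in the infinite product for the characteristic function only the factors with a small argument. This device goes back to Jessen and Wintner \cite{JW}, and is applied to Rademacher series with power-law weights in \cite[Section 5]{CKP}. We need a two-dimensional and uniform form of it. Afterwards we combine a local limit with Jensen's formula, as in \cite{FK}, and approximate by finitely dependent variables, as in \cite{Ma} and \cite{NV}. When $\alpha=-1$ the series resembles a smoothed Brownian motion. The link between crossings of such a process and local time is due to Wschebor \cite{Ws}, and the resulting law is the one found for occupation times by Darling and Kac \cite{DK}.

Section \ref{Sec2} describes the model, and Section \ref{Sec3} states the results. In Section \ref{Sec4} we rescale the series and prove the density estimate. Section \ref{Sec5} deals with the case $\alpha>-1$ and Section \ref{Sec6} with the case $\alpha=-1$. Three lemmas on zeros of random functions are deferred to the Appendix.

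\section{Random Dirichlet series}\label{Sec2}
Let $1\leq\lambda_1<\lambda_2<\cdots$ tend to infinity and let $(a_n)_{n\geq1}$ be real numbers. We assume that, for some $\alpha\in\Rb$ and $C_0\geq1$,
\begin{equation}\label{hyp}
 A(x):=\sum_{\lambda_n\leq x}a_n^2\sim x(\log x)^\alpha\quad(x\to\infty)\qquad\textrm{and}\qquad |a_n|\leq C_0\lambda_n^{1/4}.
\end{equation}
The class considered in \cite{AFM} is $a_n\equiv1$. The integers correspond to $\alpha=0$ and the primes to $\alpha=-1$. The weights $a_n=(\log n)^\beta$ of \cite{BDIM} correspond to $\alpha=2\beta$. We put $\gamma:=\alpha+1$.

Let $(X_n)_{n\geq1}$ be i.i.d.\ real random variables with $E[X_1]=0$ and $E[X_1^2]=1$, and define
$$F(s):=\sum_{n\geq1}a_nX_n\lambda_n^{-s}.$$
For each real $s>1/2$ the variances of the terms are summable, so the series converges almost surely. By the general theory of Dirichlet series \cite{HR}, it then converges locally uniformly on $\{\re s>1/2\}$, almost surely. The same holds for any subseries.

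We use two standard consequences of the moment assumption. First, there is $\delta_0\in(0,1]$ such that
\begin{equation}\label{chi}
 \left|E[e^{ivX_1}]\right|\leq e^{-v^2/4}\quad\textrm{for }|v|\leq\delta_0.
\end{equation}
Second, by Lindeberg's theorem, a sequence of sums $\sum_nc_{k,n}X_n$ is asymptotically normal if $\sum_nc_{k,n}^2$ converges and $\sup_n|c_{k,n}|\to0$ as $k\to\infty$.

The letters $c$ and $C$ denote positive constants which may depend on $(\lambda_n)$, $(a_n)$ and the law of $X_1$. The norm in $L^q(P)$ is written $\|\cdot\|_q$, and $\Ns$ is a standard normal variable.

\section{Real zeros and main results}\label{Sec3}
From now on, the object of study is
$$N(\ep):=\#\left\{s\in\left(\tfrac12+\ep,\tfrac32\right]:F(s)=0\right\},\qquad 0<\ep<1.$$
Our first result shows that the choice of the right endpoint is immaterial.

\begin{proposition}\label{compact}
Let $\alpha\geq-1$. The number of zeros of $F$ in any compact subinterval of $(1/2,\infty)$ has finite moments of all orders. Almost surely, $F$ has finitely many zeros in $[3/2,\infty)$.
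\end{proposition}

Thus $3/2$ can be replaced by any number larger than $1/2$ in all the statements below. It can be replaced by $\infty$ in the almost sure statements and in the limit laws.

\begin{theorem}\label{slln}
If $\alpha>-1$, then
$$\lim_{\ep\to0}\frac{N(\ep)}{\log(1/\ep)}=\frac{\sqrt{1+\alpha}}{2\pi}$$
almost surely and in $L^q$ for every $q<\infty$.
\end{theorem}

To describe the fluctuations, let $G$ be the smooth centred stationary Gaussian process on $\Rb$ with covariance
$$\rho(t):=\left(\cosh\tfrac t2\right)^{-\gamma}.$$
Let $Z_j^G$ be the number of its zeros in $[j,j+1)$, and put
\begin{equation}\label{dv}
 v_\alpha:=\sum_{j\in\Zb}\Cov(Z_0^G,Z_j^G).
\end{equation}

\begin{theorem}\label{clt}
If $\alpha>-1$, then the series \eqref{dv} converges absolutely and $v_\alpha>0$. Moreover, as $\ep\to0$,
$$\Var(N(\ep))\sim v_\alpha\log(1/\ep)\qquad\textrm{and}\qquad\frac{N(\ep)-E[N(\ep)]}{\sqrt{v_\alpha\log(1/\ep)}}\xrightarrow{\ d\ }\Ns.$$
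\end{theorem}

The last result covers the series $\sum_p\pm p^{-s}$ over the primes.

\begin{theorem}\label{crit}
If $\alpha=-1$, then, as $\ep\to0$,
$$\frac{N(\ep)}{\sqrt{\log(1/\ep)}}\xrightarrow{\ d\ }\frac{|\Ns|}{\sqrt{2\pi}},$$
and the first two moments converge as well. In particular,
$$E[N(\ep)]\sim\frac1\pi\sqrt{\log(1/\ep)}\qquad\textrm{and}\qquad\Var(N(\ep))\sim\frac1{2\pi}\left(1-\frac2\pi\right)\log(1/\ep).$$
Almost surely, every point of $[0,\infty]$ is a limit point of $N(\ep)/\sqrt{\log(1/\ep)}$.
\end{theorem}

\begin{remark}
The case $\alpha<-1$ is elementary. The series then converges almost surely at $s=1/2$. Its sum has no atoms by L\'evy's continuity criterion, since infinitely many terms are non-zero multiples of the same non-degenerate law. By Abel's theorem, $F(s)\to F(1/2)\neq0$ as $s\downarrow1/2$, so $N(\ep)$ stays bounded almost surely.
\end{remark}

\section{A scaling property and the proof of Proposition \ref{compact}}\label{Sec4}
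In the rest of the paper $\gamma\geq0$. We set
$$b_n:=a_n\lambda_n^{-1/2},\qquad u_n:=\log\log\lambda_n\in[-\infty,\infty),\qquad\nu:=\sum_nb_n^2\,\delta_{u_n},$$
so that $|b_n|\leq C_0\lambda_n^{-1/4}$. For integers $k\geq0$ and $|\im z|<\pi/2$, define
\begin{equation}\label{dfk}
 f_k(z):=e^{-\gamma k/2}F\left(\tfrac12+e^{-k-z}\right)=e^{-\gamma k/2}\sum_nb_nX_n\exp\left(-e^{u_n-k-z}\right).
\end{equation}
If $Z_k$ is the number of zeros of $f_k$ in $[0,1)$, then for integers $K\geq1$
\begin{equation}\label{sum}
 N(e^{-K})=\sum_{k<K}Z_k,\qquad 0\leq N(\ep)-N(e^{-K})\leq Z_K\quad\textrm{if }K=\lfloor\log(1/\ep)\rfloor.
\end{equation}
The measure $\nu$ has the following scaling property.

\begin{lemma}\label{scal}
For real $a<b$, we have $e^{-\gamma t}\nu([t+a,t+b))\to\int_a^be^{\gamma u}du$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Put $x_1=\exp(e^{t+a})$ and $x_2=\exp(e^{t+b})$. By partial summation and \eqref{hyp},
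$$\sum_{x_1\leq\lambda_n<x_2}\frac{a_n^2}{\lambda_n}=O(e^{\alpha t})+\int_{x_1}^{x_2}\frac{A(x)}{x^2}dx=O(e^{\alpha t})+(1+o(1))\int_{t+a}^{t+b}e^{\gamma u}du,$$
and $e^{\alpha t}=o(e^{\gamma t})$.
\end{proof}

We group the indices into the finite blocks $I_0:=\{n:u_n<1\}$ and $I_j:=\{n:j\leq u_n<j+1\}$, $j\geq1$. Lemma \ref{scal} gives
\begin{equation}\label{block}
 \sum_{n\in I_j}b_n^2\leq Ce^{\gamma j},\qquad j\geq0.
\end{equation}
For a set $J$ of integers, $f_k^J$ is the part of \eqref{dfk} coming from the blocks $I_j$ with $j\in J$. We also write
$$W_i:=\sum_{j<i}\sum_{n\in I_j}b_nX_n\qquad\textrm{and}\qquad\|\phi\|_*:=\sup_{|z-1/2|\leq3/4}|\phi(z)|.$$
For holomorphic $\phi$, Cauchy's estimates show that $\|\phi\|_*$ controls the norm of $\phi$ in $C^2[0,1]$.

\begin{lemma}\label{sup}
The following bounds hold for all integers $k,m\geq0$.\\
$(1)$ If $\gamma>0$, then $E\|f_k\|_*^2\leq C$ and $E\|f_k^{\{j:|j-k|>m\}}\|_*^2\leq Ce^{-cm}$.\\
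$(2)$ If $\gamma=0$ and $m\leq k$, then $E\|f_k^{[k-m,k+m)}\|_*^2\leq Cm$ and
$$E\left\|f_k-W_{k-m}-f_k^{[k-m,k+m)}\right\|_*^2\leq Ce^{-2m}.$$
In both cases, $E\|f_k'\|_{C^1[0,1]}^2\leq C$. If $\gamma=0$, then $E\|f_k\|_*^2\leq C(k+1)$.
\end{lemma}
\begin{proof}
Let $D=\{|z-1/2|\leq1\}$. For a series $\phi=\sum X_n\phi_n$ of holomorphic functions, the mean value inequality and orthogonality give
\begin{equation}\label{mv}
 E\|\phi\|_*^2\leq C\sup_{z\in D}\sum_n|\phi_n(z)|^2.
\end{equation}
On $D$ we have $\re e^{-z}\geq c$. Hence, for $n\in I_j$ and $z\in D$,
\begin{equation}\label{ker}
 \left|\exp(-e^{u_n-k-z})\right|\leq C\exp(-ce^{j-k}),\qquad\left|\exp(-e^{u_n-k-z})-1\right|\leq Ce^{j-k}.
\end{equation}
By \eqref{block} and the first inequality, block $j$ contributes at most $Ce^{\gamma(j-k)}\exp(-ce^{j-k})$ to the sum in \eqref{mv}. This proves (1) and the first bound in (2). For the second bound in (2), use the second inequality of \eqref{ker} for $j<k-m$ and the first one for $j\geq k+m$. When $\gamma=0$, the last assertions follow by taking $m=0$, since $W_k$ does not depend on $z$ and has variance at most $Ck$.
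\end{proof}

We come to the density estimate.

\begin{proposition}\label{dens}
There is $k_0$ such that, for $k\geq k_0$, $x\in[0,1]$ and $\xi\in\Rb^2$ with $|\xi|\geq1$,
$$\left|E\left[\exp\left(i\xi_1f_k(x)+i\xi_2f_k'(x)\right)\right]\right|\leq e^{-c|\xi|}.$$
Consequently, $f_k(x)$ and $(f_k(x),f_k'(x))$ have densities bounded by $C$.
\end{proposition}
\begin{proof}
Write $R=|\xi|$, $\ep=e^{-k-x}$ and $y_n=\ep\log\lambda_n$. Then
$$\xi_1f_k(x)+\xi_2f_k'(x)=\sum_nv_nX_n,\qquad v_n:=e^{-\gamma k/2}b_ne^{-y_n}(\xi_1+\xi_2y_n).$$
As $e^{-y}(1+y)\leq1$, we have $|v_n|\leq C_0R\,e^{-y_n/(4\ep)}$. Therefore $|v_n|\leq\delta_0$ whenever
$$y_n\geq Y:=1+4\ep\log(C_0R/\delta_0).$$
By independence and \eqref{chi}, the modulus of the characteristic function is at most $\exp(-\frac14\sum_{y_n\geq Y}v_n^2)$.

We claim that $|\xi_1+\xi_2y|\geq R/7$ on the whole of one of the intervals $[Y,2Y)$ and $[3Y,4Y)$. If this failed at one point of each, we would get $|\xi_2|<2R/(7Y)\leq2R/7$, and then $|\xi_1|<5R/7$, which is impossible.

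In terms of $u_n$, these intervals are $[t,t+\log2)$ and $[t+\log3,t+\log4)$, where $t=k+x+\log Y\geq k$. By Lemma \ref{scal}, both have $\nu$-measure at least $ce^{\gamma k}$ if $k_0$ is large. Taking also $e^{-k_0}\leq1/32$, we obtain
$$\sum_{y_n\geq Y}v_n^2\geq cR^2e^{-8Y}=cR^2e^{-8}(C_0R/\delta_0)^{-32\ep}\geq c'R.$$
This proves the inequality. The bounds on the densities follow by Fourier inversion.
\end{proof}

Lemma \ref{sup}, Proposition \ref{dens} and Lemma \ref{jensen} show that, for $k\geq k_0$ and $q<\infty$,
\begin{equation}\label{mom}
 \|Z_k\|_q\leq C_q\quad\textrm{if }\gamma>0,\qquad\qquad\|Z_k\|_q\leq C_q\log(k+2)\quad\textrm{if }\gamma=0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $s_0=1/2+e^{-k_0}$. By Proposition \ref{dens}, $F(s_0)$ has a bounded density. Map the unit disc conformally onto $\{\re s>1/2\}$, with $0$ going to $s_0$. A compact interval is contained in the image of a disc $\{|w|\leq r\}$ with $r<1$. As in \eqref{mv}, the supremum of $|F|$ over any compact subset of the half-plane is square integrable. The first claim now follows from Lemma \ref{jensen}.

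For the second claim, let $n$ be the first index with $a_nX_n\neq0$, which exists almost surely. Then $\lambda_n^sF(s)\to a_nX_n$ as $s\to+\infty$, so the real zeros are bounded above.
\end{proof}

In particular, \eqref{mom} also holds for $k<k_0$.

\section{On the density of real zeros and the proofs of Theorem \ref{slln} and Theorem \ref{clt}}\label{Sec5}
In this section $\gamma>0$. We show that the $Z_k$ are weakly dependent and asymptotically stationary.

\subsection{On the random variables $Z_k$}
Let $Z_{k,m}$ be the conditional expectation of $Z_k$ given the variables $X_n$ in the blocks $I_j$ with $|j-k|\leq m$.

\begin{lemma}\label{ned}
For $k,l\geq k_0$ and $m\geq0$,
$$\|Z_k-Z_{k,m}\|_2\leq Ce^{-cm}\qquad\textrm{and}\qquad|\Cov(Z_k,Z_l)|\leq Ce^{-c|k-l|}.$$
\end{lemma}
\begin{proof}
Replace the variables $X_n$ in the blocks with $|j-k|>m$ by independent copies. Call $f_k^*$ the resulting function and $Z_k^*$ its number of zeros in $[0,1)$. Then $Z_k^*$ has the law of $Z_k$, and $Z_{k,m}=E[Z_k^*\mid X_1,X_2,\ldots]$.

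By Lemma \ref{sup}, $E\|f_k-f_k^*\|_*^2\leq Ce^{-cm}$. Lemma \ref{sup} and Proposition \ref{dens} also show that Lemma \ref{stab} applies to $f_k$, with a constant independent of $k$. Thus $P(Z_k\neq Z_k^*)\leq Ce^{-cm}$, and \eqref{mom} yields
$$\|Z_k-Z_{k,m}\|_2\leq\|Z_k-Z_k^*\|_2\leq2\|Z_k\|_4\,P(Z_k\neq Z_k^*)^{1/4}\leq Ce^{-cm}.$$
If $k\neq l$, take $m=\lfloor(|k-l|-1)/2\rfloor$. Then $Z_{k,m}$ and $Z_{l,m}$ are independent, and the second bound follows from the first one and \eqref{mom}.
\end{proof}

\subsection{On the limit of the functions $f_k$}
The local limit below was obtained in \cite{BDIM} for $\lambda_n=n$ and logarithmic weights. We include the short argument for the class \eqref{hyp}.

\begin{lemma}\label{loc}
As $k\to\infty$, we have $E[Z_k]\to\sqrt\gamma/(2\pi)$ and, for each $j\geq0$,
$$\Cov(Z_k,Z_{k+j})\to\Cov(Z_0^G,Z_j^G).$$
\end{lemma}
\begin{proof}
Since $f_k(i+z)=e^{\gamma i/2}f_{k+i}(z)$ for integers $i\geq0$, Lemma \ref{sup} shows that $(f_k)$ is tight in $C^1[0,j+1]$. For real $x$ and $y$, Lemma \ref{scal} and the bounds \eqref{block} and \eqref{ker} give
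\begin{align*}
E[f_k(x)f_k(y)]\to\int_\Rb\exp\left(-e^u(e^{-x}+e^{-y})\right)e^{\gamma u}du&=\Gamma(\gamma)(e^{-x}+e^{-y})^{-\gamma}\\
&=\Gamma(\gamma)2^{-\gamma}e^{\gamma(x+y)/2}\rho(x-y).
\end{align*}
For real arguments, the coefficients in \eqref{dfk} are at most $C_0e^{-\gamma k/2}$ in modulus. By Lindeberg's theorem, $f_k$ converges in law in $C^1[0,j+1]$ to a positive deterministic function times $G$.

Almost surely, $G$ has no multiple zero (Lemma \ref{stab}) and no zero at an integer. At such functions, the numbers of zeros in $[0,1)$ and $[j,j+1)$ are continuous for the $C^1$ topology. Hence $(Z_k,Z_{k+j})$ converges in law to $(Z_0^G,Z_j^G)$, and by \eqref{mom} the moments converge too. Finally, Rice's formula gives $E[Z_0^G]=\frac1\pi\sqrt{-\rho''(0)}=\sqrt\gamma/(2\pi)$.
\end{proof}

\subsection{On the sums of the $Z_k$ and applications}
Put $S_K:=\sum_{k_0\leq k<K}Z_k$. By Lemmas \ref{ned} and \ref{loc}, the terms of \eqref{dv} decay exponentially, and dominated convergence gives
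\begin{equation}\label{two}
 \frac{E[S_K]}K\to\frac{\sqrt\gamma}{2\pi}\qquad\textrm{and}\qquad\frac{\Var(S_K)}K\to v_\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{slln}]
By \eqref{two} and Chebyshev's inequality, for each $\eta>0$ the probabilities $P(|S_K-E[S_K]|>\eta K)$ are summable along $K=i^2$. Hence $S_K/K\to\sqrt\gamma/(2\pi)$ almost surely along the squares. The difference $N(e^{-K})-S_K$ is a fixed finite random variable, $N$ is monotone, and the ratio of consecutive squares tends to $1$. This gives the almost sure statement. By \eqref{sum} and \eqref{mom}, $N(\ep)/\log(1/\ep)$ is bounded in every $L^q$ for $\ep\leq1/e$, so it also converges in every $L^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
The positivity of $v_\alpha$ is Lemma \ref{pos}. With $K=\lfloor\log(1/\ep)\rfloor$, the difference $N(\ep)-S_K$ is bounded in $L^2$. So the asymptotics of the variance follow from \eqref{two}, and it remains to prove asymptotic normality for $S_K$.

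Let $m=\lceil(\log K)^2\rceil$ and $\widetilde S_K=\sum_{k_0\leq k<K}Z_{k,m}$. By Lemma \ref{ned}, $\|S_K-\widetilde S_K\|_2\leq CKe^{-cm}\to0$. We bound the cumulants of $\widetilde S_K$ as in \cite{Ja}. The joint cumulant of $Z_{k_1,m},\ldots,Z_{k_r,m}$ vanishes if the ordered indices have a gap larger than $2m$, because the variables then split into two independent groups. At most $K(4rm+1)^{r-1}$ tuples remain. The cumulant of each is bounded by a constant $C_r$, since $\|Z_{k,m}\|_r\leq\|Z_k\|_r$.

For $r\geq3$, the $r$-th cumulant of $\widetilde S_K/\sqrt K$ is therefore $O(K^{1-r/2}m^{r-1})$, which tends to $0$. The second cumulant tends to $v_\alpha$. The method of moments completes the proof.
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{Sec6}
Now $\gamma=0$, and Lemma \ref{ned} is no longer available: the first blocks keep influencing $f_k$ through the random walk $W$. We compare the number of zeros with the time that this walk spends near the origin.

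Let $K$ be large and $m=\lceil(\log K)^2\rceil$. Let $(\zeta_j)_{j\geq0}$ be independent standard normal variables, independent of $(X_n)$, and put
$$\widetilde W_i:=W_i+e^{-m}\sum_{j<i}\zeta_j.$$
Let $\Fs_i$ be generated by the $\zeta_j$ and the $X_n$, $n\in I_j$, with $j<i$. For $4m\leq k<K$, let
$$H_k:=f_k^{[k-m,k+m)},\qquad Y_k:=\#\{x\in[0,1):\widetilde W_{k-m}+H_k(x)=0\}.$$
Note that $Y_k$ is $\Fs_{k+m}$-measurable and that $H_k$ is independent of $\Fs_{k-m}$.

\begin{lemma}\label{inc}
For large $K$, $i\geq m$ and $d\geq1$, the variable $\widetilde W_{i+d}-\widetilde W_i$ has a $C^1$ density $p$ with $\sup|p|\leq Cd^{-1/2}$ and $\sup|p'|\leq Cd^{-1}$.
\end{lemma}
\begin{proof}
Consider the characteristic function of $\widetilde W_{j+1}-\widetilde W_j$ for $j\geq m$. For $n\in I_j$ we have $|b_n|\leq C_0\exp(-e^m/4)$, and $\sum_{n\in I_j}b_n^2\geq1/2$ by Lemma \ref{scal}. If $|\xi|\leq2e^{2m}$, then $|b_n\xi|\leq\delta_0$, and \eqref{chi} bounds the characteristic function by $e^{-\xi^2/8}$. If $|\xi|>2e^{2m}$, the Gaussian term bounds it by $\exp(-e^{-2m}\xi^2/2)\leq e^{-|\xi|}$.

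Thus the characteristic function of $\widetilde W_{i+d}-\widetilde W_i$ is at most $\exp(-\frac d8\min(\xi^2,|\xi|))$ in modulus. Fourier inversion gives both bounds.
\end{proof}

\begin{lemma}\label{repl}
We have $\|Y_k\|_q\leq C_q\log K$ for $4m\leq k<K$, and
$$\Big\|N(e^{-K})-\sum_{4m\leq k<K}Y_k\Big\|_2=o(\sqrt K).$$
Moreover, $\kappa_k:=E\int_0^1|H_k'(x)|dx$ tends to $1/\sqrt{2\pi}$ as $K\to\infty$, uniformly in $4m\leq k<K$.
\end{lemma}
\begin{proof}
Let $g_k=\widetilde W_{k-m}+H_k$. By Lemma \ref{inc} and independence, $g_k(1/2)$ has a density bounded by $C$. Since $E\|g_k\|_*^2\leq CK$, Lemma \ref{jensen} gives the first claim.

By Lemma \ref{sup}, $E\|f_k-g_k\|_*^2\leq CKe^{-2m}\leq Ce^{-m}$. Lemma \ref{stab}, applied to $f_k$, gives $P(Y_k\neq Z_k)\leq Ce^{-m/4}$. Hence
$$\|Y_k-Z_k\|_2\leq Ce^{-m/16}\log K,$$
and the sum of these bounds over $k$ tends to $0$. By \eqref{mom}, the terms $Z_k$ with $k<4m$ contribute $O(m\log m)$ in $L^2$. This proves the second claim.

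For the third claim we may replace $H_k'$ by $f_k'$, again by Lemma \ref{sup}. With the notation of the proof of Proposition \ref{dens}, $f_k'(x)=\sum b_ny_ne^{-y_n}X_n$. The coefficients are at most $C_0e^{-k}\lambda_n^{-1/4}\log\lambda_n\leq Ce^{-k}$ in modulus. By Lemma \ref{scal} and \eqref{block}, the variance tends to $\int_0^\infty ye^{-2y}dy=1/4$. Therefore $E|f_k'(x)|\to\frac12E|\Ns|=1/\sqrt{2\pi}$ for each $x$, and we conclude by bounded convergence.
\end{proof}

Fix a smooth probability density $\psi$ supported in $[-1,1]$ and write $\psi_h(x)=h^{-1}\psi(x/h)$. For $\delta\in(0,1)$, set
$$h:=\delta\sqrt K,\qquad V_k:=\kappa_k\,\psi_h(\widetilde W_{k-m}),\qquad D_k:=Y_k-V_k.$$

\begin{lemma}\label{comp}
With a constant $C$ independent of $\delta$,
$$\limsup_{K\to\infty}\frac1KE\Big[\Big(\sum_{4m\leq k<K}D_k\Big)^2\Big]\leq C\delta\log(e/\delta).$$
\end{lemma}
\begin{proof}
Take $K$ so large that $h\geq\sqrt m$. Let $m\leq i<l-m$ and $d=l-m-i$, and let $p$ be the density of $\widetilde W_{l-m}-\widetilde W_i$. This increment, $H_l$ and $\Fs_i$ are independent. On $\{\widetilde W_i=w\}$, the area formula gives
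$$E[Y_l\mid\Fs_i]=E\int_0^1|H_l'(x)|\,p(-w-H_l(x))\,dx,$$
while
$$E[V_l\mid\Fs_i]=\kappa_l\int\psi_h(y)\,p(y-w)\,dy.$$
By Lemma \ref{inc}, both quantities are at most $Cd^{-1/2}$. Lemma \ref{sup} gives $E|H_l'(x)H_l(x)|\leq C\sqrt m$, so the bound on $p'$ shows that both are equal to $\kappa_lp(-w)+O(h/d)$. Hence
\begin{equation}\label{cond}
 \left|E[D_l\mid\Fs_i]\right|\leq C\min\left(d^{-1/2},h/d\right).
\end{equation}
Taking $i=m$ in the first of these bounds, we also get $E[Y_k]+E[V_k]\leq Ck^{-1/2}$.

If $l-k>4m$, apply \eqref{cond} with $i=k+m$, so that $d\geq(l-k)/2$. As $D_k$ is $\Fs_{k+m}$-measurable,
$$|E[D_kD_l]|\leq Ck^{-1/2}\min\left((l-k)^{-1/2},\,h/(l-k)\right).$$
The sum over all such pairs is at most $C\sqrt K\,h\,(1+\log(K/h^2))\leq CK\delta\log(e/\delta)$.

The pairs with $|l-k|\leq4m$ contribute at most $(8m+1)\sum_kE[D_k^2]$. Here $E[V_k^2]\leq Ck^{-1/2}$ because $V_k\leq C/h$, and by Lemma \ref{repl}
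$$E[Y_k^2]\leq E[Y_k]^{1/2}E[Y_k^3]^{1/2}\leq Ck^{-1/4}(\log K)^{3/2}.$$
So these pairs contribute $O(mK^{3/4}(\log K)^{3/2})=o(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By \eqref{sum} and \eqref{mom}, it suffices to consider $R_K:=N(e^{-K})/\sqrt K$. Put
$$T_{K,\delta}:=\frac1{\sqrt K}\sum_{4m\leq k<K}V_k=\frac1K\sum_{4m\leq k<K}\kappa_k\,\psi_\delta\Big(\frac{\widetilde W_{k-m}}{\sqrt K}\Big).$$
Lemmas \ref{repl} and \ref{comp} give
\begin{equation}\label{appr}
 \lim_{\delta\to0}\limsup_{K\to\infty}\|R_K-T_{K,\delta}\|_2=0.
\end{equation}

The weights $b_n$ are bounded and $\Var(W_k)\sim k$. By the invariance principle under Lindeberg's condition, $(\widetilde W_{\lfloor Kt\rfloor}/\sqrt K)_{t\in[0,1]}$ converges in law to a standard Brownian motion $B$. Hence
\begin{equation}\label{don}
 T_{K,\delta}\xrightarrow[K\to\infty]{d}\frac1{\sqrt{2\pi}}\int_0^1\psi_\delta(B_t)\,dt,
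\end{equation}
and the moments converge because $0\leq T_{K,\delta}\leq C/\delta$. As $\delta\to0$, the integral tends in $L^2$ to the local time of $B$ at $0$ up to time $1$. By L\'evy's theorem, this local time has the law of $|\Ns|$ (see \cite[Chapter VI]{RY}). Together with \eqref{appr}, this proves the convergence of $R_K$ in law and that of its first two moments.

For the last assertion we use the argument of Rootz\'en \cite{Ro}. Let $\mathcal E$ be an event of positive probability which depends on finitely many $X_n$. Deleting the corresponding terms from $\widetilde W$ makes $T_{K,\delta}$ independent of $\mathcal E$. As $\psi_\delta$ is Lipschitz, the deletion changes $T_{K,\delta}$ by a quantity tending to $0$. So \eqref{don} also holds under $P(\,\cdot\mid\mathcal E)$. By approximation, the same is true for every $\mathcal E\in\sigma(X_1,X_2,\ldots)$ of positive probability. In view of \eqref{appr}, $R_K$ converges in law to $|\Ns|/\sqrt{2\pi}$ under each of these conditional measures.

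Let $J\subset(0,\infty)$ be a non-empty open interval and let $\mathcal E_n=\{R_K\notin J\textrm{ for all }K\geq n\}$. If $P(\mathcal E_n)>0$, then $P(R_K\in J\mid\mathcal E_n)$ vanishes for $K\geq n$ and yet has a positive limit. Therefore $P(\mathcal E_n)=0$ for all $n$, and $R_K\in J$ infinitely often, almost surely. Letting $J$ run over the intervals with rational endpoints finishes the proof.
\end{proof}

\appendix
\section{Some auxiliary results}
The first lemma is the usual application of Jensen's formula.

\begin{lemma}\label{jensen}
Let $0<r<R$, and let $\phi$ be a random function holomorphic near $\{|z-z_0|\leq R\}$. Suppose that $\phi(z_0)$ is real with a density bounded by $M_0$, and that $E\sup_{|z-z_0|\leq R}|\phi(z)|^2\leq M^2$ with $M\geq2$. Then the number $Z$ of zeros of $\phi$ in $\{|z-z_0|\leq r\}$ satisfies $\|Z\|_q\leq C\log M$, where $C$ depends only on $q$, $R/r$ and $M_0$.
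\end{lemma}
\begin{proof}
Jensen's formula gives $Z\log(R/r)\leq\log\sup|\phi|-\log|\phi(z_0)|$. For $t>0$, we have $P(\log\sup|\phi|>t+\log M)\leq e^{-2t}$ and $P(-\log|\phi(z_0)|>t)\leq2M_0e^{-t}$. The claim follows.
\end{proof}

The next lemma shows that a small perturbation rarely changes the number of zeros. We write $\|\phi\|_{C^1}=\max(\sup|\phi|,\sup|\phi'|)$.

\begin{lemma}\label{stab}
Let $\phi$ be a random real $C^2$ function on $[0,1]$ with $E\|\phi'\|_{C^1}^2\leq M$. Suppose that, for each $x$, the densities of $\phi(x)$ and $(\phi(x),\phi'(x))$ are bounded by $M$. Then $\phi$ has almost surely no multiple zero. If $\widetilde\phi$ is a random real $C^1$ function with $E\|\phi-\widetilde\phi\|_{C^1}^2\leq\eta^2$, then $\phi$ and $\widetilde\phi$ have the same number of zeros in $[0,1)$ outside an event of probability at most $C_M\eta^{1/2}$.
\end{lemma}
\begin{proof}
We may assume $0<\eta\leq1/2$. Put $\delta=\eta^{3/4}$ and $\Lambda=\delta^{-1/3}$. Let $\mathcal B$ be the event that $|\phi(x)|\leq\delta$ and $|\phi'(x)|\leq\delta$ at some common point $x$. On $\mathcal B\cap\{\|\phi'\|_{C^1}\leq\Lambda\}$, the set where both $|\phi|$ and $|\phi'|$ are at most $2\delta$ has measure at least $\delta/\Lambda$. The expected measure of this set is at most $16M\delta^2$. Hence
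$$P(\mathcal B)\leq M\Lambda^{-2}+16M\Lambda\delta=17M\eta^{1/2}.$$
Letting $\eta\to0$ proves the first claim. Moreover,
$$P\left(\min(|\phi(0)|,|\phi(1)|)\leq\delta\right)\leq4M\delta\qquad\textrm{and}\qquad P\left(\|\phi-\widetilde\phi\|_{C^1}>\delta\right)\leq\eta^{1/2}.$$
Outside these three events, none of the functions $\phi+t(\widetilde\phi-\phi)$, $t\in[0,1]$, has a multiple zero or a zero at an endpoint. By the implicit function theorem, their number of zeros does not depend on $t$.
\end{proof}

Finally, we prove that the limiting variance is positive, by correlating the number of zeros with a quadratic functional. This is a classical approach, see \cite{Cu}.

\begin{lemma}\label{pos}
For $\gamma>0$, we have
$$v_\alpha\geq\frac{\gamma}{8\pi^2}\left(\frac{\gamma+1}{2\gamma+1}\right)^2\int_\Rb\rho(t)^2dt>0.$$
\end{lemma}
\begin{proof}
For an integer $T$, let $N_T$ be the number of zeros of $G$ in $[0,T)$ and let $Q_T=\int_0^T(G(t)^2-1)dt$. Then $\Var(N_T)/T\to v_\alpha$ and $\Var(Q_T)/T\to2\int\rho^2$.

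Rice's formula for weighted zeros (\cite[Theorem 6.4]{AW}, extended to an unbounded weight by monotone convergence) reads
$$E[N_T\,G(t)^2]=\frac1{\sqrt{2\pi}}\int_0^TE\left[|G'(s)|\,G(t)^2\mid G(s)=0\right]ds.$$
The variable $G'(s)$ is independent of $G(s)$ and has variance $\theta=\gamma/4$. Given $G(s)=0$ and $G'(s)$, the variable $G(t)$ is normal with mean $-\rho'G'(s)/\theta$ and variance $1-\rho^2-\rho'^2/\theta$, where $\rho$ and $\rho'$ are evaluated at $t-s$. Since $E|G'(s)|^3=2\theta E|G'(s)|$, we obtain
$$\frac{\Cov(N_T,Q_T)}T\to\frac{\sqrt\gamma}{2\pi}\int_\Rb\left(\frac{\rho'(t)^2}\theta-\rho(t)^2\right)dt.$$
Now $\rho'(t)^2/\theta=\gamma\tanh^2(t/2)\rho(t)^2$. Integrating the derivative of $\tanh(t/2)\rho(t)^2$ over $\Rb$ gives
$$\int_\Rb\tanh^2(t/2)\rho(t)^2dt=\frac1{2\gamma+1}\int_\Rb\rho(t)^2dt.$$
The limit above is therefore $-\frac{\sqrt\gamma}{2\pi}\,\frac{\gamma+1}{2\gamma+1}\int\rho^2$, and the Cauchy--Schwarz inequality gives the result.
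\end{proof}

\begin{thebibliography}{99}
\bibitem{Ay} M. Aymone, Real zeros of random Dirichlet series, \emph{Electron. Commun. Probab.} 24 (2019); arXiv:1904.00086.
\bibitem{AFM} M. Aymone, S. Fr\'ometa and R. Misturini, How many real zeros does a random Dirichlet series have?, \emph{Electron. J. Probab.} 29 (2024); arXiv:2302.00616.
\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.
\bibitem{BDIM} D. Buraczewski, C. Dong, A. Iksanov and A. Marynych, Limit theorems for random Dirichlet series, \emph{Stochastic Process. Appl.} 165 (2023); arXiv:2211.00145.
\bibitem{CKP} F. Cordero, I. Klein and L. Perez-Ostafe, Asymptotic proportion of arbitrage points in fractional binary markets, \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{Cu} J. Cuzick, A central limit theorem for the number of zeros of a stationary Gaussian process, \emph{Ann. Probab.} 4 (1976).
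\bibitem{DK} D. A. Darling and M. Kac, On occupation times for Markoff processes, \emph{Trans. Amer. Math. Soc.} 84 (1957).
\bibitem{Do} Y. Do, A strong law of large numbers for real roots of random polynomials, preprint, 2024.
\bibitem{EK} A. Edelman and E. Kostlan, How many zeros of a random polynomial are real?, \emph{Bull. Amer. Math. Soc.} 32 (1995).
\bibitem{EO} P. Erd\H{o}s and A. C. Offord, On the number of real roots of a random algebraic equation, \emph{Proc. London Math. Soc.} (3) 6 (1956).
\bibitem{FK} H. Flasche and Z. Kabluchko, Expected number of real zeros of random Taylor series, \emph{Commun. Contemp. Math.} 22 (2020).
\bibitem{HR} G. H. Hardy and M. Riesz, \emph{The General Theory of Dirichlet's Series}, Cambridge University Press, 1915.
\bibitem{IM} I. A. Ibragimov and N. B. Maslova, On the expected number of real zeros of random polynomials I, \emph{Theory Probab. Appl.} 16 (1971).
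\bibitem{Ja} S. Janson, Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs, \emph{Ann. Probab.} 16 (1988).
\bibitem{JW} B. Jessen and A. Wintner, Distribution functions and the Riemann zeta function, \emph{Trans. Amer. Math. Soc.} 38 (1935).
\bibitem{Kac} M. Kac, On the average number of real roots of a random algebraic equation, \emph{Bull. Amer. Math. Soc.} 49 (1943).
\bibitem{Ma} N. B. Maslova, On the distribution of the number of real roots of random polynomials, \emph{Theory Probab. Appl.} 19 (1974).
\bibitem{NV} O. Nguyen and V. Vu, Random polynomials: central limit theorems for the real roots, \emph{Duke Math. J.} 170 (2021).
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem{Ro} H. Rootz\'en, Fluctuations of sequences which converge in distribution, \emph{Ann. Probab.} 4 (1976).
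\bibitem{Ws} M. Wschebor, \emph{Surfaces al\'eatoires}, Lecture Notes in Math. 1147, Springer, 1985.
\bibitem{Zh} L.-X. Zhang, Strong invariance principle for random Dirichlet series, arXiv:2610.18353.
\end{thebibliography}
\end{document}
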